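# On the Milnor conjecture and Bennequin's inequality for arbitrary Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there is a Rasmussen type invariant for elements of arbitrary Artin groups, taken up to conjugation and Markov moves. We explain how it arises from a filtration on the Hochschild homology of Rouquier complexes. As applications, we extend Bennequin's inequality, its slice version and the Milnor conjecture from braid groups to all Artin groups. We also prove the first two Tait conjectures for alternating words in every Coxeter type.

*Mathematics Subject Classification:* 20F36, 20C08, 57K18.

## 1. Introduction

By the theorems of Alexander and Markov, an oriented link is the same thing as a braid up to conjugation and stabilization. In [12], Jones used this to turn traces on the Hecke algebras of type $A$ into link invariants. Both moves make sense for the Artin group of any Coxeter graph, and Markov traces have since been found in many other types. Gomi [9] constructed them for finite Coxeter groups. Green [10], following a suggestion of tom Dieck [5], showed that the Temperley–Lieb algebras of type $E_n$ carry exactly one.

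These traces are invariants of a theory of "links of Coxeter type", and one would like to know how much of knot theory holds there. The main results comparing different braids with the same closure include Bennequin's inequality [2], the Milnor conjecture, proved by Kronheimer and Mrowka [17], and Rudolph's slice-Bennequin inequality [27]. They were proved using contact geometry, gauge theory and, later, Khovanov homology [23]. For a general Artin group there is no link in the 3-sphere to which those methods could be applied. In this paper, we prove that the three results nevertheless hold in all types.

The terms used below are defined in §2. We write $n$ for the rank of the Coxeter graph and $e(\beta)$ for the exponent sum of $\beta$. The genus $g_*$ and the unknotting number $u$ are defined by the algebraic forms of the usual moves. In §7, we will prove

**Theorem 1.1.** *There is an integer valued function $\rho$ on the Markov classes of elements of Artin groups of finite rank with the following properties.*

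(i) *It vanishes on the unknot, and a band move changes it by $\pm1$.*

(ii) *Suppose that, in some word for $\beta$, exactly $k'$ generators occur with negative exponent, and that $k$ of these never occur with positive exponent. Then*
$$e(\beta)-n+2k\ \le\ \rho(\beta)\ \le\ e(\beta)-n+2k'.$$

(iii) *It is invariant under ribbon concordance of knots. For every knot $K$, we have $|\rho(K)|\le 2g_*(K)\le 2u(K)$.*

Let $\|\beta\|$ be the least number of conjugates of the generators and their inverses with product $\beta$.

**Theorem 1.2.** *Let $\beta$ lie in an Artin group of rank $n$.*

(i) *If $\beta$ is Markov equivalent to an element $\beta'$ of an Artin group of rank $n'$, then $e(\beta)-n\le\|\beta'\|-n'$.*

(ii) *If $\beta$ is a knot, then $e(\beta)-n\le 2g_*(\beta)$.*

(iii) *If $\beta$ is a positive word of length $\ell$ whose image in the Coxeter group is conjugate to a Coxeter element, then $g_*(\beta)=u(\beta)=(\ell-n)/2$.*

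The same complexes, together with an Alexander polynomial, give the analogues of Tait's conjectures on the crossing number and the writhe.

**Theorem 1.3.** *Consider two words representing Markov equivalent elements, with lengths $\ell,\ell'$, ranks $n,n'$ and exponent sums $e,e'$.*

(i) *If the first word is homogeneous and involves every generator, then $\ell'-n'\ge\ell-n$.*

(ii) *If the first word is reduced and alternating, then $n'\ge n+|e'-e|$ and $\ell'\ge\ell+|e'-e|$.*

No assumption is made on the Coxeter graphs, and a Markov equivalence may pass through graphs of any type.

Our construction rests on earlier work in type $A$ and in finite type. Khovanov [16] categorified the Markov trace by Hochschild homology of Soergel bimodules, and this was extended to other finite Coxeter groups in [26, 31]. The second differential that we use is modelled on the differential $d_1$ predicted by Dunfield, Gukov and Rasmussen [6] and constructed by Rasmussen [24]. For classical knots, the degree of the generator surviving $d_1$ is considered in [6, 3], and Ballinger [1] obtained concordance invariants from a related spectral sequence.

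Three observations lead to Theorem 1.1. First, $d_1$ needs only an invariant quadratic form, which every Coxeter group has. Second, an explicit contraction controls the effect of a band move on the filtration. Third, local cohomology provides a companion invariant that can be used in place of duality for mirror images.

We do not give a topological model for Markov classes outside type $A$, and we do not treat Tait's flyping conjecture.

## 2. Markov moves and cobordisms

Let $X$ be a Coxeter graph with finite vertex set $S$ and labels $m(s,t)\in\{2,3,\dots,\infty\}$ for $s\ne t$. We put $m(s,s)=1$ and $n=|S|$. The Artin group $A(X)$ has generators $\sigma_s$ and relations
$$\sigma_s\sigma_t\sigma_s\cdots=\sigma_t\sigma_s\sigma_t\cdots,$$
with $m(s,t)$ factors on each side, whenever $m(s,t)<\infty$. It maps onto the Coxeter group $W=W(X)$.

**Definition 2.1.** *Markov equivalence* is the equivalence relation on pairs $(X,\beta)$, with $\beta\in A(X)$, generated by isomorphisms of Coxeter graphs and the following moves:

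(i) conjugating $\beta$ in $A(X)$;

(ii) replacing $(X,\beta)$ by $(X^+,\beta\sigma_s^{\pm1})$, where $X^+$ is obtained by adding one vertex $s$ to $X$, with arbitrary labels $m(s,t)$.

The *unknot* is the class of $(\emptyset,1)$.

Move (ii) corresponds to the form of the Markov condition in [9], which is discussed in [10, §2]. We usually omit $X$ from the notation.

**Definition 2.2.** A *realization* of $X$ is a finite dimensional complex vector space $V$ with a nondegenerate symmetric bilinear form and linearly independent vectors $\alpha_s$, for $s\in S$, such that $(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. The group $W$ acts on $V$ by $s(f)=f-2(f,\alpha_s)\alpha_s$.

Realizations exist, because every symmetric bilinear space embeds in a nondegenerate one. By Witt's extension theorem, any two realizations become isomorphic after adding nondegenerate orthogonal summands.

**Definition 2.3.** Let $w\in W$ be the image of $\beta$. We call $\beta$ a *knot* if $1-w$ has rank $n$ on $V$, or equivalently if $(1-w)V$ is the span of the $\alpha_s$.

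This depends only on the Markov class. Indeed, in move (ii) and in a realization of $X^+$, linear independence of the roots gives $V^{ws}=V^w\cap\alpha_s^\perp$ and $V^w\not\subset\alpha_s^\perp$. The rank therefore increases by one. In particular, a product of all the generators, each taken once, is a knot; it represents the unknot.

**Definition 2.4.** The following operations may be applied to any representative $(X,\beta)$ of a Markov class.

(i) A *band move* replaces $\beta$ by $\beta\sigma_s^{\pm1}$, where $s\in S$.

(ii) A *crossing change* replaces $\beta$ by $\beta\sigma_s^{\pm2}$, where $s\in S$.

(iii) A *birth* adds a vertex to $X$ and leaves $\beta$ unchanged.

A *ribbon concordance* from a knot $K$ to a knot $K'$ consists of $b$ births followed by $b$ band moves, for some $b\ge0$. A *cobordism of genus $g$* between two knots is a finite sequence made up of ribbon concordances, reversed ribbon concordances and $2g$ further band moves.

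For a knot $K$, let $g_*(K)$ be the least genus of a cobordism to the unknot. Let $u(K)$ be the least number of crossing changes leading to the unknot, or $\infty$ if there is no such sequence. Clearly $g_*(K)\le u(K)$.

**Remark 2.5.** For braid groups, Definition 2.3 says that the closure has one component, and a birth at the end of the graph adds a split unknot. Every oriented saddle move on a link can be presented as a band move on a braid. By the normal form for surfaces [15], a smooth connected oriented cobordism of genus $g$ between classical knots gives a cobordism of genus $g$ in our sense. Our lower bounds for $g_*$ therefore include the classical bounds for the smooth slice genus.

## 3. Filtered complexes

In §3, we attach three integers to a filtered complex. All polynomial rings are over $\mathbb C$ and are generated by finitely many linear forms.

**Definition 3.1.** A *filtered complex* over a polynomial ring $P$ is a bounded complex $C$ of $P$-modules with the following additional structure. It is a finite direct sum of finitely generated graded $P$-modules, each assigned an integer called its *depth*. The differential is the sum of a part preserving depth and a part lowering depth by one.

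We write $C_p$ for the subcomplex of depth at most $p$, and $\operatorname{gr}C$ for $C$ equipped with the depth preserving part of the differential. If $P=\mathbb C[y_1,\dots,y_r]$, let
$$\check C_P=\bigotimes_i\bigl(P\to P[y_i^{-1}]\bigr)$$
be the Čech complex, which computes local cohomology at the origin. Put $\Gamma C=\check C_P\otimes_PC$. We define

- $a(C)$ to be the least depth in which $\operatorname{gr}C$ has nonzero homology;
- $l(C)$ to be the least $p$ such that $H(C_p)\to H(C)$ is nonzero;
- $l^*(C)$ to be the least $p$ such that $H(\Gamma C_p)\to H(\Gamma C)$ is nonzero.

In all the cases we use, $H(C)$ and $H(\Gamma C)$ are one dimensional, so these integers exist.

Let $L$ denote the filtered complex $\mathbb C[\lambda]\to\mathbb C[\lambda]\theta$, with differential $\lambda\theta$. Its two terms have depths $1$ and $0$, respectively.

**Lemma 3.2.**

(i) *Suppose a $P$-linear quasi-isomorphism $C\to C'$ sends $C_p$ into $C'_{p+c}$ for all $p$. Then $l(C')\le l(C)+c$ and $l^*(C')\le l^*(C)+c$. If $c=0$ and the induced map on $\operatorname{gr}$ is a quasi-isomorphism, then $a$, $l$ and $l^*$ agree on $C$ and $C'$.*

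(ii) *Suppose $C$ is finitely generated over a subring $P'\subset P$ generated by linear forms. Then $l^*(C)$ is the same over $P'$ as over $P$.*

(iii) *Regard $C\otimes_{\mathbb C}L$ as a filtered complex over $P[\lambda]$. Then*
$$a(C\otimes L)=a(C),\qquad l(C\otimes L)=l(C),\qquad l^*(C\otimes L)=l^*(C)+1.$$

(iv) *If all linear forms act as zero on $H(\operatorname{gr}C)$, then $l^*(C)=l(C)$.*

*Proof.* The functor $\Gamma$ is exact and preserves quasi-isomorphisms. Part (i) follows from the definitions and, for the last assertion, the five lemma.

For (ii), let $T$ be one of the graded modules making up $C$. The linear forms of $P$ and those of $P'$ generate ideals with the same radical in $P/\operatorname{Ann}T$. The natural map $\check C_P\otimes_PT\to\check C_{P'}\otimes_{P'}T$ is therefore a quasi-isomorphism, and the same follows for each $C_p$.

For (iii), the assertion about $a$ is clear. As a complex of vector spaces with depths, $L$ is the direct sum of $\mathbb C\theta$, in depth $0$, and acyclic complexes $\mathbb C\lambda^i\to\mathbb C\lambda^{i+1}\theta$. The acyclic summands contribute nothing to $H(C\otimes L)$, which proves the assertion about $l$.

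Now put $E=\mathbb C[\lambda^{\pm1}]/\mathbb C[\lambda]$. Up to a homological shift, $\Gamma L$ maps to $E\to E\theta$ by a quasi-isomorphism in each depth. The latter complex is the direct sum of $\mathbb C\lambda^{-1}$, in depth $1$, and acyclic complexes. Since $\Gamma(C\otimes L)=\Gamma C\otimes\Gamma L$, the assertion about $l^*$ follows.

In (iv), the linear forms act nilpotently on each $H(C_p)$. Hence $\Gamma C_p\to C_p$ is a quasi-isomorphism for every $p$. ∎

## 4. Rouquier complexes and Hochschild homology

Fix a realization $V$ of dimension $N$, with orthonormal basis $x_1,\dots,x_N$. Let $R=\operatorname{Sym}V$ and $Q=\sum x_i^2\in R^W$. On an $R$-bimodule, we write $f$ for the left action of $f\in R$ and $f'$ for its right action. A bimodule is *admissible* if it is graded, it is free of finite rank on each side, and $Q=Q'$ on it. Tensor products of admissible bimodules over $R$ are admissible.

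The bimodule $B_s=R\otimes_{R^s}R$ is admissible. It comes with the multiplication map $\mu:B_s\to R$ and the map $\Delta:R\to B_s$ sending $1$ to $\alpha_s\otimes1+1\otimes\alpha_s$. Put
$$F_s=(B_s\xrightarrow{\ \mu\ }R),\qquad F_s^{-1}=(R\xrightarrow{\ \Delta\ }B_s),$$
with $R$ in homological degree $0$. For a word representing $\beta$, let $F_\beta$ be the corresponding tensor product.

**Theorem 4.1** (Rouquier [25]). *Up to homotopy equivalence of complexes of bimodules, $F_\beta$ depends only on $\beta\in A(X)$.*

The choice of realization plays no role here. Each defining relation involves a finite parabolic subgroup of rank at most two, whose roots span an orthogonal summand of $V$.

**Lemma 4.2.** *Let $w\in W$ be the image of $\beta$, and let $f\in V$. On $F_\beta$, right multiplication by $f$ is homotopic to left multiplication by $w(f)$.*

*Proof.* It suffices to consider $F_s^{\pm1}$. If $f\perp\alpha_s$, the two maps are equal. If $f=\alpha_s$, their difference is $\alpha_s+\alpha_s'$. This equals $\Delta\mu$ on $B_s$ and $\mu\Delta$ on $R$. ∎

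**Definition 4.3.** Let $M$ be admissible, and put $K(M)=\Lambda(V)\otimes M$. We write $\theta_f$ for the exterior generator corresponding to $f\in V$, and $\theta_i=\theta_{x_i}$. Define
$$\partial=\sum_i(x_i-x_i')\frac{\partial}{\partial\theta_i},\qquad \kappa=\sum_i(x_i+x_i')\,\theta_i .$$
These operators do not depend on the orthonormal basis. They satisfy $\partial^2=\kappa^2=0$ and $\partial\kappa+\kappa\partial=Q-Q'=0$.

The homology $H_k(M)$ of $\partial$ in exterior degree $k$ is the Hochschild homology of $M$. On it we have $f=f'$ for all $f\in R$, and $\kappa$ induces a natural map $H_k(M)\to H_{k+1}(M)$.

If $(F,d)$ is a bounded complex of admissible bimodules, we put
$$D(F)=\bigoplus_{j,k}H_k(F^j),\qquad \delta=\kappa+(-1)^kd,$$
and give $H_k(F^j)$ depth $N-k$. This is a filtered complex over $R$. We write $D(\beta)$, or $D_V(\beta)$, for $D(F_\beta)$.

The homology of $\operatorname{gr}D(\beta)$ is the one used in [16, 26] to categorify Markov traces. We now compute the homology of $D(\beta)$ itself.

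**Lemma 4.4.** *Choose the orthonormal basis with $x_1=\alpha_s$, and put $\lambda=x_1+x_1'$. For admissible $M$, let $K^s(M)=\Lambda(\zeta,\theta_2,\dots,\theta_N)\otimes M$, with operators*
$$\partial=(x_1^2-x_1'^2)\frac{\partial}{\partial\zeta}+\sum_{i\ge2}(x_i-x_i')\frac{\partial}{\partial\theta_i},\qquad \kappa=\zeta+\sum_{i\ge2}(x_i+x_i')\theta_i .$$

(i) *There is a natural $R$-linear isomorphism from $H_*(M\otimes_RB_s)$ to the $\partial$-homology of $K^s(M)$, and it commutes with $\kappa$.*

(ii) *Under this isomorphism, $1\otimes\mu$ and $1\otimes\Delta$ are induced by the maps*
$$z_0+\zeta z_1\mapsto z_0+\lambda\theta_1z_1,\qquad z_0+\theta_1z_1\mapsto\lambda z_0+\zeta z_1,$$
*respectively, where $z_0,z_1\in\Lambda(\theta_2,\dots,\theta_N)\otimes M$.*

(iii) *For every bounded complex $F$ of admissible bimodules, $D(F\otimes_RB_s)$ has an $R$-linear contraction $h$ that raises depth by one.*

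*Proof.* We have $M\otimes_RB_s=M\oplus yM$, where $y$ is the new right action of $x_1$. It satisfies $y^2=x_1'^2$; here primes continue to refer to $M$. Define $\pi:K(M\otimes_RB_s)\to K^s(M)$, linear over $\Lambda(\theta_2,\dots,\theta_N)$, by
$$\pi(m_0+ym_1)=m_0+x_1m_1,\qquad \pi\bigl(\theta_1(m_0+ym_1)\bigr)=\zeta m_1 .$$
The element $(x_1-y)(m_0+ym_1)$ is sent to $(x_1^2-x_1'^2)m_1$, so $\pi$ commutes with $\partial$. The coefficient of $y$ in $(x_1+y)(m_0+ym_1)$ is $m_0+x_1m_1$, so $\pi$ commutes with $\kappa$.

The map $\pi$ is onto. Its kernel is $\Lambda(\theta_2,\dots,\theta_N)\otimes\bigl(\theta_1M\oplus(x_1-y)M\bigr)$, which for $\partial$ is the cone of an isomorphism. This proves (i).

The rules $m\mapsto m$ and $\zeta m\mapsto\theta_1(x_1+y)m$ define a section of $\pi$ commuting with $\partial$. The map $1\otimes\mu$ substitutes $x_1'$ for $y$, and $1\otimes\Delta$ sends $m$ to $(x_1'+y)m$. Composing the first with the section and the second with $\pi$ gives (ii).

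For (iii), take $h=\partial/\partial\zeta$. It anticommutes with $\partial$, is natural in $M$, and satisfies $h\kappa+\kappa h=1$. It follows that $h\delta+\delta h=1$. ∎

**Proposition 4.5.** *For each $s\in S$, there are $R$-linear quasi-isomorphisms*
$$D(\beta)\to D(\beta\sigma_s),\qquad D(\beta)\to D(\beta\sigma_s^{-1}).$$
*The first preserves depth, and the second raises it by at most one. Both $H(D(\beta))$ and $H(\Gamma D(\beta))$ are one dimensional.*

*Proof.* Let $C=D(F_\beta\otimes_RB_s)$, which is contractible by Lemma 4.4 (iii). The complex $D(\beta)$ is a subcomplex of $D(\beta\sigma_s)$, and the quotient is a shift of $C$. This gives the first map.

Up to a shift of the second summand, we have $D(\beta\sigma_s^{-1})=D(\beta)\oplus C$, with differential $(c,z)\mapsto(\delta c,\psi c+\delta z)$. Here $\psi$ preserves depth, and $\delta\psi=-\psi\delta$. Since
$$\psi c-\delta h\psi c=h\delta\psi c=-h\psi\delta c,$$
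the map $c\mapsto(c,-h\psi c)$ is a chain map. It is a section of the projection onto $D(\beta)$, whose kernel is acyclic. This gives the second map.

By induction on the length of the word, $D(\beta)$ is quasi-isomorphic over $R$ to $D(1)$. The latter is $\Lambda(V)\otimes R$ with differential $2\sum x_i\theta_i$, and its homology is $R/(x_1,\dots,x_N)$. ∎

**Definition 4.6.** For $\beta\in A(X)$, we define
$$a(\beta)=a(D(\beta)),\qquad \nu(\beta)=l(D(\beta)),\qquad \nu^*(\beta)=l^*(D(\beta))-(N-n).$$

By Theorem 4.1 and Lemma 3.2 (i), these integers do not depend on the word chosen for $\beta$. Since all depths are nonnegative, so are $a(\beta)$ and $\nu(\beta)$. We also have $\nu(1)=0$.

**Corollary 4.7.** *We have $\nu(\beta\sigma_s)\le\nu(\beta)\le\nu(\beta\sigma_s)+1$, and the same inequalities hold for $\nu^*$.*

*Proof.* Apply Lemma 3.2 (i) to the first map of Proposition 4.5, and to the second map with $\beta\sigma_s$ in place of $\beta$. ∎

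**Example 4.8.** Let $S=\{s\}$, $V=\mathbb C\alpha_s$ and $\beta=\sigma_s^{-1}$. Then $D(\beta)=(R\oplus R\theta_1)\oplus(R\oplus R\zeta)$. Its depth $0$ part is the isomorphism $R\theta_1\to R\zeta$. Thus $\nu(\beta)=1$.

## 5. Invariance under Markov moves

We begin by separating off the directions in $V$ that are fixed by the letters of a word.

**Lemma 5.1.** *Fix a word for $\beta$, and let $U\subset V$ be a subspace of dimension $r$ orthogonal to $\alpha_s$ for every $s$ occurring in the word. Let $P_0\subset R\otimes R$ be generated by the elements $f-f'$ for $f\in V$, and $g+g'$ for $g\in U^\perp$.*

*Then $R\otimes R=P_0[\lambda_1,\dots,\lambda_r]$ for suitable linear forms $\lambda_i$, and*
$$D(\beta)\cong D^U\otimes L^{\otimes r},$$
*where $D^U$ is a filtered complex over $P_0$ with depths between $0$ and $N-r$. If $U$ is nondegenerate, we may take $D^U=D_{U^\perp}(\beta)$.*

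*Proof.* Choose a basis $u_1,\dots,u_r,f_1,\dots,f_{N-r}$ of $V$ beginning with a basis of $U$. Denote the dual basis with respect to the form by $u_i^\vee,f_j^\vee$, so that the $f_j^\vee$ span $U^\perp$. Put $\lambda_i=u_i^\vee+(u_i^\vee)'$.

Let $\nabla_i$ be the derivation of $R$ with $\nabla_if=(u_i,f)$ for $f\in V$. It commutes with each reflection occurring in the word and kills the corresponding roots. It therefore acts, by the Leibniz rule, on each term $M$ of $F_\beta$, and it commutes with the differential of $F_\beta$.

The $\nabla_i$ are locally nilpotent, they commute with each other and with $P_0$, and $[\nabla_i,\lambda_j]=2\delta_{ij}$. Taylor expansion now gives
$$M=M_0\otimes\mathbb C[\lambda_1,\dots,\lambda_r],\qquad M_0=\bigcap_i\ker\nabla_i .$$
Since $u_i=u_i'$ on $M$, we have
$$\partial=\sum_j(f_j-f_j')\frac{\partial}{\partial\theta_{f_j}},\qquad \kappa=\sum_j\bigl(f_j^\vee+(f_j^\vee)'\bigr)\theta_{f_j}+\sum_i\lambda_i\theta_{u_i}.$$
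The two sums over $j$ act on $\Lambda(\theta_{f_1},\dots,\theta_{f_{N-r}})\otimes M_0$, and they define $D^U$ as in Definition 4.3. The remaining sum gives the factor $L^{\otimes r}$.

If $U$ is nondegenerate, choose the $f_j$ in $U^\perp$. Then $M_0$ is the corresponding term of the Rouquier complex for $U^\perp$. ∎

**Corollary 5.2.**

(i) *The integers $a(\beta)$, $\nu(\beta)$ and $\nu^*(\beta)$ do not depend on the realization.*

(ii) *A birth leaves $\nu$ unchanged and increases $\nu^*$ by one.*

(iii) *If some word for $\beta$ involves only $k$ generators, then $\nu(\beta)\le k$.*

(iv) *If $\beta$ is a knot, then $\nu^*(\beta)=\nu(\beta)$.*

*Proof.* By Lemma 3.2 (ii), we may compute $l^*(D(\beta))$ over $R$ or over $R\otimes R$. Lemmas 5.1 and 3.2 show that adding a nondegenerate orthogonal summand of dimension $r$ to $V$ preserves $a$ and $l$, and increases both $l^*$ and $N$ by $r$. This proves (i).

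A realization of the larger graph in a birth is also a realization of the smaller one. Only $n$ changes, so (ii) follows.

For (iii), take $U$ to be the orthogonal complement of the $k$ roots. Then $\nu(\beta)=l(D^U)\le N-r=k$.

For (iv), take $U$ to be the orthogonal complement of all the roots. Then $r=N-n$, so $\nu(\beta)=l(D^U)$ and $\nu^*(\beta)=l^*(D^U)$.

On $H(\operatorname{gr}D(\beta))$, the elements $f-f'$ act as zero. By Lemma 4.2, so do the elements $f-w(f)$. Since $\beta$ is a knot, these last elements fill $U^\perp$. Thus all linear forms of $P_0$ kill $H(\operatorname{gr}D(\beta))$, and hence they kill $H(\operatorname{gr}D^U)$. Lemma 3.2 (iv) completes the proof. ∎

**Proposition 5.3.** *The functions $a$, $\nu$ and $\nu^*$ are invariant under conjugation.*

*Proof.* Let $F$ and $G$ be bounded complexes of admissible bimodules. We compare $D(F\otimes_RG)$ with $D(G\otimes_RF)$ by means of
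$$Y=\Lambda(V)\otimes\Lambda(V)\otimes(F\otimes_{\mathbb C}G),$$
where the two exterior algebras anticommute.

Define $\partial_1,\kappa_1$ by the formulas of Definition 4.3, using the first exterior algebra, the left action on $G$ and the right action on $F$. Define $\partial_2,\kappa_2$ using the second exterior algebra, the left action on $F$ and the right action on $G$. The anticommutator of $\partial_1+\partial_2$ and $\kappa_1+\kappa_2$ is zero, because the two actions of $Q$ agree on $F$ and also on $G$.

Setting the first exterior generators to zero and passing to the tensor product over $R$ gives a map $Y\to K(F\otimes_RG)$. It commutes with all three differentials. The complex for $\partial_1$ computes $\operatorname{Tor}^R$ of the terms of $F$ and $G$, which are free, so the map is an isomorphism on $\partial$-homology. In the same way, we obtain a map $Y\to K(G\otimes_RF)$ with these properties.

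The $(\partial_1+\partial_2)$-homology of $Y$ is thus a filtered complex over $R\otimes R$, acting through the left actions on $F$ and on $G$. Over the first factor it is isomorphic to $D(F\otimes_RG)$, and over the second it is isomorphic to $D(G\otimes_RF)$. The result follows from Lemma 3.2 (ii). ∎

**Proposition 5.4.** *Let $X^+$ be obtained from $X$ by adding a vertex $s$, and let $\beta\in A(X)$. If $\phi$ is any of $a$, $\nu$ and $\nu^*$, then*
$$\phi(X^+,\beta\sigma_s)=\phi(X,\beta),\qquad \phi(X^+,\beta\sigma_s^{-1})=\phi(X,\beta)+1.$$

*Proof.* Let $V$ be a realization of $X^+$. Choose $\omega\in V$ with $(\omega,\alpha_s)=1$ and $(\omega,\alpha_t)=0$ for $t\ne s$. After adding an orthogonal line to $V$ if necessary, we may arrange that $(\omega,\omega)\ne0$. Then $V_0=\omega^\perp$ is a realization of $X$. Each term of $F_\beta$ has the form $M=M_0\otimes\mathbb C[\omega]$, where $M_0$ is the corresponding term for $V_0$, and $\omega=\omega'$ on $M$.

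We use the notation of Lemma 4.4. Put $p=\alpha_s-\omega$, which lies in $\alpha_s^\perp$, and define
$$\eta=\theta_\omega=\theta_1-\theta_p,\qquad \xi=\zeta-\lambda\theta_p,\qquad \kappa_0=\sum_{i\ge2}(x_i+x_i')\theta_i+\lambda\theta_p .$$
Since $x_1-x_1'=p-p'$ on $M$, both $\eta$ and $\xi$ anticommute with $\partial$. If $T$ is the $\partial$-homology of $\Lambda(\alpha_s^\perp)\otimes M$, it follows that
$$H_*(M)=T\oplus\eta T,\qquad \kappa=\kappa_0+\lambda\eta,$$
and
$$H_*(M\otimes_RB_s)=T\oplus\xi T,\qquad \kappa=\kappa_0+\xi .$$
With respect to these decompositions, Lemma 4.4 (ii) says that $1\otimes\mu$ is $\operatorname{diag}(1,\lambda)$ and $1\otimes\Delta$ is $\operatorname{diag}(\lambda,1)$.

Both $\Lambda(\alpha_s^\perp)$ and $\Lambda(V_0)$ map isomorphically to $\Lambda(V)/(\eta)$. This identifies $T$ with $H_*(M_0)\otimes\mathbb C[\omega]$, and $\kappa_0$ with the operator $\kappa$ for $V_0$. Moreover,
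$$\lambda=\frac{2\omega}{(\omega,\omega)}+\lambda_0,$$
where $\lambda_0$ acts on the factor $H_*(M_0)$. Hence $\lambda$ is injective on $T$, and the natural map $H_*(M_0)\to T/\lambda T$ is an isomorphism.

The maps induced by $1\otimes\mu$ and $1\otimes\Delta$ are therefore injective, with cokernels $\eta(T/\lambda T)$ and $T/\lambda T$. All these identifications are natural in $M_0$. The projection of each cone onto the corresponding cokernel is $R$-linear and is a quasi-isomorphism in each depth.

Over $\operatorname{Sym}V_0$, both cokernel complexes are isomorphic to $D_{V_0}(\beta)$, up to signs and homological shifts. Since $\dim V=\dim V_0+1$, the depth is unchanged in the first case and increases by one in the second. The number $N-n$ is the same for $(X,V_0)$ and $(X^+,V)$, so Lemma 3.2 (i) and (ii) give the result. ∎

We can now define the invariant of Theorem 1.1 and its companion.

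**Definition 5.5.** We put
$$\rho(\beta)=e(\beta)-n+2\nu(\beta),\qquad \rho^*(\beta)=e(\beta)-n+2\nu^*(\beta).$$

**Theorem 5.6.**

(i) *The integers $\rho$, $\rho^*$ and $e-n+2a$ depend only on the Markov class.*

(ii) *A band move changes each of $\rho$ and $\rho^*$ by $\pm1$.*

(iii) *A birth decreases $\rho$ by one and increases $\rho^*$ by one.*

(iv) *For knots, we have $\rho=\rho^*$.*

*Proof.* Part (i) follows from Propositions 5.3 and 5.4, and part (ii) follows from Corollary 4.7. Parts (iii) and (iv) follow from Corollary 5.2. ∎

## 6. Homogeneous and alternating words

In §6, we adapt two classical estimates: the bound on the genus given by the Alexander polynomial, and the Morton–Franks–Williams inequality [20, 7]. For braids, the first is sharp on homogeneous words by Stallings [29]. The second is sharp on reduced alternating words by Murasugi [22].

**Definition 6.1.** A word in the $\sigma_s^{\pm1}$ is *homogeneous* if no generator occurs with both signs. It is *alternating* if, in addition, $m(s,t)=2$ whenever distinct generators $s$ and $t$ occur with the same sign. An alternating word is *reduced* if every $s\in S$ occurs at least twice.

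Let $q$ be an indeterminate. Let $G$ be the $S\times S$ matrix with $G_{ss}=1+q^2$ and $G_{st}=-2q\cos(\pi/m(s,t))$ for $s\ne t$. It is invertible over $\mathbb R(q)$, since $G(0)=1$. Let $E_s$ be the diagonal matrix unit at $s$. The assignment $\sigma_s\mapsto 1-E_sG$ is the reflection representation of the Hecke algebra [4], also called the generalized Burau representation.

Write the image of $\beta$ as $1-J(\beta)G$, and put $\mathcal A(\beta)=\det J(\beta)$. The *breadth* of a nonzero Laurent polynomial is its highest degree minus its lowest degree.

**Proposition 6.2.** *Up to a power of $q$, the Laurent polynomial $\mathcal A(\beta)$ depends only on the Markov class. If it is nonzero, then any word of length $\ell$ for $\beta$ involves every generator, and*
$$\operatorname{breadth}\mathcal A(\beta)\le2(\ell-n).$$
*For a homogeneous word involving every generator, $\mathcal A(\beta)$ is nonzero and equality holds.*

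*Proof.* The product $\mathcal A(\beta)\det G$ is the determinant of $1$ minus the image of $\beta$, so $\mathcal A$ is invariant under conjugation. We have
$$J(\sigma_s)=E_s,\qquad J(\sigma_s^{-1})=q^{-2}E_s,\qquad J(\beta\gamma)=J(\beta)+J(\gamma)-J(\beta)GJ(\gamma).$$
If $s$ does not occur in a word for $\beta$, then row $s$ and column $s$ of $J(\beta)$ vanish. The remaining block is the matrix computed in the smaller graph. In this case $\mathcal A(\beta)=0$, and $J(\beta\sigma_s^{\pm1})$ is block triangular with new diagonal entry $1$ or $q^{-2}$. This proves Markov invariance and the assertion about missing generators.

Now let $\beta=\sigma_{s_1}^{\varepsilon_1}\cdots\sigma_{s_\ell}^{\varepsilon_\ell}$ involve every generator. Let $Z$ be the upper triangular $\ell\times\ell$ matrix with $Z_{ii}=q^{1-\varepsilon_i}$ and $Z_{ij}=G_{s_is_j}$ for $i<j$. Let $\Pi:\mathbb Z^\ell\to\mathbb Z^S$ send the $i$-th basis vector to the one indexed by $s_i$.

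Expanding the product gives $J(\beta)=\Pi Z^{-1}\Pi^T$, and hence
$$\det Z\cdot\mathcal A(\beta)=\pm\det\begin{pmatrix}Z&\Pi^T\\ \Pi&0\end{pmatrix}=\pm\det\bigl(Z|_{\ker\Pi}\bigr).$$
In the last expression, $Z$ is regarded as a bilinear form and the determinant is taken in an integral basis of $\ker\Pi$. This is a determinant of size $\ell-n$ whose entries are polynomials of degree at most two. Since $\det Z$ is a power of $q$, the inequality follows.

Suppose the word is homogeneous. The coefficients of $q^0$ and of $q^2$ in $Z$ are block diagonal, with one block for each generator. Each block is $Y$ or $Y-1$, where $Y$ is the upper triangular matrix with all entries on and above the diagonal equal to $1$.

On real vectors $x$ with coordinate sum zero, we have $x^TYx=\frac12|x|^2$ and $x^T(Y-1)x=-\frac12|x|^2$. Both forms are therefore nondegenerate there. It follows that the coefficients of $q^0$ and $q^{2(\ell-n)}$ in $\det(Z|_{\ker\Pi})$ are nonzero. ∎

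**Example 6.3.** Let $S=\{s,t\}$ with $m(s,t)=m$, and let $\beta=(\sigma_s\sigma_t^{-1})^2$. Up to sign and a power of $q$, we have
$$\mathcal A(\beta)=(1-q^2)^2-4q^2\cos^2(\pi/m).$$
For $m=3$, this is the Alexander polynomial of the figure eight knot in the variable $q^2$. For $m=5$, it has an irrational coefficient, so $\beta$ is not Markov equivalent to any braid.

Let $\mathcal H$ be the Hecke algebra of $W$, with standard basis $\{H_w\}$ and relations $H_s^2=1+zH_s$, where $z=v^{-1}-v$. Let $\tau$ be the trace taking the coefficient of $H_1$.

**Lemma 6.4.** *If $\sigma_{s_1}^{\varepsilon_1}\cdots\sigma_{s_\ell}^{\varepsilon_\ell}$ is reduced and alternating, then $\tau(H_{s_1}^{\varepsilon_1}\cdots H_{s_\ell}^{\varepsilon_\ell})\ne0$.*

*Proof.* Multiplying from left to right expresses the trace as a sum over walks in $W$ from $1$ to $1$. At a letter $s$, the walk may move from $w$ to $ws$, with weight $1$. It may instead stay at $w$ in two cases: if the letter is positive and $ws<w$, with weight $z$; or if the letter is negative and $ws>w$, with weight $-z$.

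Let $n_+$ be the number of positive generators. The walk must move at the first occurrence of each of them. A product of simple reflections in which some $s$ occurs exactly once cannot equal $1$, so there are at least $2n_+$ moves.

If there are exactly $2n_+$, then the walk never moves at a negative letter, and it remains in the elementary abelian subgroup generated by the positive generators. The second move at a positive generator must take place at its last occurrence, because a later occurrence would force a third move. These conditions determine one walk, and that walk is allowed. The coefficient of $z^{\ell-2n_+}$ is therefore $\pm1$. ∎

**Proposition 6.5.** *If $\beta$ is given by a reduced alternating word, then $a(\beta)=0$.*

*Proof.* In depth $0$, we have $H_N(M)=\{m\in M:fm=mf\text{ for all }f\in R\}$. This is the space of bimodule maps from $R$ to $M$.

Take a realization of least dimension; it is the complexification of the reflection faithful representation of [28, Proposition 2.1]. Grade $R$ with $V$ in degree $2$, and place $1\otimes1\in B_s$ in degree $-1$. Soergel's formula [28, Theorem 5.15] says that $H_N(B_{t_1}\otimes_R\cdots\otimes_RB_{t_k})$ has Hilbert series
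$$(1-v^2)^{-N}\,\tau\bigl((H_{t_1}+v)\cdots(H_{t_k}+v)\bigr).$$
The differentials of $F_s$ and $F_s^{-1}$ have degree zero when $1\in R$ is placed in degree $-1$ and in degree $1$, respectively. Now $(H_s+v)-v^{-1}=H_s^{-1}$ and $(H_s+v)-v=H_s$. The graded Euler characteristic of the depth $0$ part of $\operatorname{gr}D(\beta)$ is therefore
$$\pm(1-v^2)^{-N}\,\tau\bigl(H_{s_1}^{-\varepsilon_1}\cdots H_{s_\ell}^{-\varepsilon_\ell}\bigr).$$
This is nonzero by Lemma 6.4, applied to the word with all signs reversed. ∎

## 7. Proofs and applications

*Proof of Theorem 1.1.* For the unknot, we may take $V=0$, which gives $\rho=0$. Markov invariance and the rest of (i) are contained in Theorem 5.6.

For (ii), we must show that $k\le\nu(\beta)\le k'$. By Corollary 4.7 and Proposition 5.3, inserting a positive letter anywhere in a word does not increase $\nu$.

Deleting all positive letters leaves a word in $k'$ generators. Corollary 5.2 (iii) then gives $\nu(\beta)\le k'$.

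In the other direction, insert positive letters so as to cancel all but one occurrence of each of the $k$ generators that occur only negatively. By Propositions 5.3 and 5.4, these $k$ generators can then be removed one at a time, and each removal lowers $\nu$ by one. Since $\nu\ge0$, we obtain $\nu(\beta)\ge k$.

For (iii), suppose that the knot $K'$ is obtained from the knot $K$ by $b$ births and $b$ band moves. Theorem 5.6 (ii) and (iii) give
$$\rho(K')\le\rho(K)-b+b,\qquad \rho^*(K')\ge\rho^*(K)+b-b .$$
By Theorem 5.6 (iv), it follows that $\rho(K')=\rho(K)$. A cobordism of genus $g$ therefore changes $\rho$ by at most $2g$, which completes the proof. ∎

The next proof uses the following theorem, due to Geck and Pfeiffer [8] for Weyl groups and to Marquis in general.

**Theorem 7.1** (Marquis [19, Theorem A]). *Any element of a Coxeter group can be taken to an element of minimal length in its conjugacy class by a sequence of conjugations $w\mapsto sws$, with $s\in S$, none of which increases the length.*

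*Proof of Theorem 1.2.* We always have $e(\beta)-n\le\rho(\beta)$. The identity in rank $n'$ has $\rho=-n'$, and $\beta'$ is obtained from it by conjugations and $\|\beta'\|$ band moves. This proves (i). Part (ii) follows from Theorem 1.1 (iii).

In (iii), the element $\beta$ is a knot, so (ii) gives $(\ell-n)/2\le g_*(\beta)\le u(\beta)$. It remains to find $(\ell-n)/2$ crossing changes that lead to the unknot.

If a positive word is not a reduced expression in $W$, then Tits' solution of the word problem shows that braid relations will produce a factor $\sigma_s^2$. One crossing change deletes this factor and shortens the word by two. We may thus reach a reduced expression for the image $w$.

If $sws\ne w$ and $sws$ is no longer than $w$, then $s$ is a left or right descent of $w$. After braid relations and a cyclic permutation, we obtain a positive word of the same length with image $sws$, and we reduce it as before. By Theorem 7.1, this process leads to a reduced expression for a shortest conjugate $w'$ of a Coxeter element.

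The length of $w'$ is at most $n$. Since $1-w'$ has rank $n$, every generator occurs in its reduced expression. Each generator therefore occurs exactly once, and the word represents the unknot. The number of crossing changes used is $(\ell-n)/2$. ∎

*Proof of Theorem 1.3.* Part (i) is immediate from Proposition 6.2.

For (ii), let $\beta'$ be the element given by the second word. Theorem 5.6 (i) and Proposition 6.5 give
$$e'-n'\le e'-n'+2a(\beta')=e-n .$$
The automorphisms $\sigma_s\mapsto\sigma_s^{-1}$ preserve Markov equivalence and reduced alternating words, so we also have $-e'-n'\le-e-n$. Hence $n'-n\ge|e'-e|$. Adding this to the inequality in (i) gives the bound on $\ell'$. ∎

**Remark 7.2.** By Theorem 1.3, a reduced alternating word has the least length in its Markov class, and all words of that length in the class have the same exponent sum. For alternating link diagrams, the corresponding statements come from the work of Kauffman, Murasugi and Thistlethwaite [13, 21, 30]. Ilyutko and Manturov [11] proved a minimality theorem of this kind for graph-links. The bounds in Theorem 1.1 (ii) are analogous to those of Lobb [18] and Kawamura [14] for Rasmussen's invariant.

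The results also give information inside a single Artin group.

**Corollary 7.3.** *Let $X$ be any Coxeter graph of finite rank.*

(i) *Every homogeneous word is a geodesic for the standard generators of $A(X)$.*

(ii) *Suppose that $k$ generators occur in a word for $\beta$ with negative exponents only. Then every expression for $\beta$ as a product of conjugates of the $\sigma_s^{\pm1}$ has at least $k$ negative factors.*

*Proof.* For (i), append one letter for each generator missing from the word. A shorter word for the same element would then contradict Theorem 1.3 (i).

For (ii), we have $\nu(\beta)\ge k$ by Theorem 1.1 (ii). On the other hand, $\nu(1)=0$. By Corollary 4.7 and Proposition 5.3, a positive factor does not increase $\nu$, and a negative factor increases it by at most one. ∎

Finally, we record the Milnor conjecture for the torus knots of an arbitrary root system.

**Corollary 7.4.** *Let $W$ be an irreducible Weyl group of rank $n$ with Coxeter number $h$. Let $\gamma$ be the product of the generators of its Artin group, in any order. If $m\ge1$ is prime to $h$, then*
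$$g_*(\gamma^m)=u(\gamma^m)=\frac{(m-1)n}{2}.$$

*Proof.* The image $c$ of $\gamma$ has order $h$. Since the characters of $W$ are rational, $c^m$ is conjugate to $c$. Now apply Theorem 1.2 (iii) with $\ell=mn$. ∎

**Example 7.5.** In type $A_{p-1}$, the corollary gives the classical value $(p-1)(m-1)/2$ for the torus knot $T(p,m)$. In type $E_8$, it shows that exactly $24$ crossing changes are needed to unknot $\gamma^7$. No fewer will do, even if one is allowed to stabilize into the groups of type $E_n$ for $n>8$, or into any other Artin groups.
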